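\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{{\cal F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sign}{\mathrm{sign}}

\title{A Stable Non-Supersymmetric Transition in 5d:\\ From $SU(N)_k$ to $SU(k)_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We break supersymmetry at the 5d fixed point that completes $SU(N)$ super-Yang--Mills with Chern--Simons level $0<k<N$. In contrast to the $E_1$ theory, there is no runaway at any coupling. We find the ground state far beyond infinite coupling: instantons condense, the global symmetries survive, and $SU(N)_k$ Yang--Mills is replaced by $SU(k)_N$. For $k=1$ this phase is gapped. We compute the jump in every background Chern--Simons level, and show that no free critical point with a single relevant operator can join the two phases. A direct, continuous transition would therefore, barring an accidental tuning, be an interacting fixed point.
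\end{abstract}

\section{Introduction}

Five-dimensional Yang--Mills theory is free at long distances and incomplete at short ones. It is an old question whether it can be completed by a fixed point without supersymmetry \cite{peskin}. The $\epsilon$-expansion is encouraging \cite{dds}, but lattice searches have not established a continuous transition \cite{lattice}.

Benetti Genolini, Honda, Kim, Tong and Vafa suggested a way to look for such a transition in the continuum \cite{bhktv}. They deformed the $E_1$ fixed point of \cite{seiberg} by a supersymmetric mass $h\sim 1/g^2$ and a supersymmetry breaking D-term $d$. Both signs of $h$ lead to $SU(2)$ Yang--Mills, but with different Chern--Simons terms for the background fields of $U(1)_I\times U(1)_R$. They concluded that a transition lies in between, conjectured that it is a CFT, and asked whether it is free or interacting.

Bertolini and Mignosa then found an obstacle \cite{bm}. The $E_1$ theory has a Higgs branch, and the D-term makes it unstable. The global symmetry is broken near $h=0$, and at $h=0$ the potential is unbounded below. The $X_{1,N}$ theories, where a probe brane analysis gives evidence for a second order transition \cite{bmv}, also have a Higgs branch. Akhond, Honda and Mignosa extended the Chern--Simons argument to higher rank theories with a UV duality \cite{ahm}. They found the same instability for $SU(N)_N$. For dual pairs with different gauge groups they determined the jump in the levels up to an integer.

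These papers trace the instability to the Higgs branch, so it is natural to try fixed points without one. We take the UV completions of $SU(N)_k$ super-Yang--Mills with $0<k<N$. The simplest is the $\tilde E_1$ theory. The difficulty is that there is now no duality to tell us what happens at $h<0$, where the supersymmetric theory remains strongly coupled in the infra-red \cite{ms,mn,brg}.

We solve this problem by minimising the vacuum energy over the entire supersymmetric moduli space. The method is that used for softly broken Seiberg--Witten theory in \cite{adkm}, with instantons in place of monopoles. The low-energy theories turn out to be
\begin{equation}
\begin{array}{ll}
h\gg \sqrt d: & \text{pure $SU(N)$ Yang--Mills at level $k$,}\\[3pt]
h\ll -\sqrt d:\quad & \text{pure $SU(k)$ Yang--Mills at level $N$.}
\end{array}
\label{main}
\end{equation}
Both preserve $U(1)_I\times U(1)_R$, and there is no runaway for any $h$. The number of massless gluons changes, so the existence of a transition needs no assumption about how symmetries are realised at strong coupling. For $k=1$ we obtain a continuum theory with a single parameter that takes 5d Yang--Mills into a gapped phase.

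We also compute the full jump in the Chern--Simons terms, and use it to answer the question of \cite{bhktv} for these theories: the transition cannot be a free critical point with one relevant operator. We do not determine the order of the transition, and so do not prove that a new CFT exists. Our inputs are the standard description of the supersymmetric moduli space, and effective field theory in regimes where it has a small parameter.

\section{The \texorpdfstring{$SU(N)_k$}{SU(N)k} Critical Points}\label{susysec}

Throughout we fix $0<k<N$ and write
\begin{equation*}
n=N-k,\qquad p=\lfloor n/2\rfloor .
\end{equation*}
For $SU(2)$, an odd level means discrete theta angle $\pi$. The fixed point has symmetry $U(1)_I\times SU(2)_R$. We couple $U(1)_I$ to a background vector multiplet with real scalar $h$. For $h>0$ the theory flows to super-Yang--Mills with $h=8\pi^2/g^2$. (This is twice the $h$ in the prepotential of \cite{bhktv}.)

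The Coulomb branch has coordinates $\phi_1\geq\dots\geq\phi_N$ with $\sum\phi_i=0$, and prepotential \cite{ims}
\begin{equation}
\F=\frac h2\sum_i\phi_i^2-\frac k6\sum_i\phi_i^3+\frac16\sum_{i<j}(\phi_i-\phi_j)^3 .
\label{prepot}
\end{equation}
The sign of the level can be reversed by charge conjugation, and we drop it when naming a theory. We need to know how far \eqref{prepot} extends when $h<0$, and where Higgs branches open up. Both can be read from the toric diagram, which is dual to the five-brane web \cite{ahk}.

\begin{figure}[tb]
\begin{center}
\begin{tikzpicture}[xscale=1.7,yscale=0.75]
\fill[gray!25] (0,0)--(1,3)--(0,3)--(-1,0)--cycle;
\draw[thick] (0,0)--(1,3)--(0,5)--(-1,0)--cycle;
\draw (-1,0)--(0,3)--(1,3);
\draw (0,3)--(0,5);
\foreach \j in {0,...,5} \node[circle,fill,inner sep=1.5pt] at (0,\j) {};
\node[circle,fill,inner sep=1.5pt,label=left:$L$] at (-1,0) {};
\node[circle,fill,inner sep=1.5pt,label=right:$R$] at (1,3) {};
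\node[below] at (0,0) {$v_0$};
\node[above right] at (0,3) {$v_n$};
\node[above] at (0,5) {$v_N$};
\end{tikzpicture}
\end{center}
\caption{The toric diagram for $N=5$, $k=2$, subdivided as at the point \eqref{star}. The shaded parallelogram is the $SU(n)_0$ fixed point. The edge $v_nv_N$ supports an $SU(k)$ gauge group.}
\label{toric}
\end{figure}

The diagram is shown in Figure \ref{toric}. Its lattice points are $L=(-1,0)$, $R=(1,n)$ and $v_j=(0,j)$ for $0\le j\le N$. We assign height $h/2$ to $L$ and $R$, and height $-t_j$ to $v_j$, where
\begin{equation*}
t_j=\phi_1+\dots+\phi_j .
\end{equation*}
The Coulomb branch is the set of $\phi$ for which the heights extend to a convex function on the polygon. The volume of the curve dual to an internal edge is the amount by which this function bends across the edge.

In the gauge theory triangulation, the edges $Lv_j$ and $Rv_j$ give the W-boson masses $\phi_j-\phi_{j+1}$. For the edge $v_jv_{j+1}$ we use $L+R=(2j+2-n)v_j+(n-2j)v_{j+1}$ to find the instanton mass
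\begin{equation*}
\ell_j=h+2t_j+(n-2j)\phi_{j+1}.
\end{equation*}
As a check, the area of the $j$-th face of the web, $\frac12(\phi_j-\phi_{j+1})(\ell_{j-1}+\ell_j)$, equals the string tension $(\partial_j-\partial_{j+1})\F$. Since $\ell_j-\ell_{j-1}=(2j-n)(\phi_j-\phi_{j+1})$, the lightest instanton has mass
\begin{equation}
\ell\equiv\ell_p=h+t_p+t_{n-p}.
\label{ell}
\end{equation}
The prepotential \eqref{prepot} holds for $\ell\ge0$. If $n$ is even, the Coulomb branch ends at $\ell=0$. If $n$ is odd, a flop leads to the only other triangulation, which contains the edge $LR$. There $\ell<0$ and the prepotential is $\F+\ell^3/6$.

\subsection*{Higgs Branches}

At a given point of the Coulomb branch, the polygon is divided into cells on which the height function is linear. A cell contributes a Higgs branch when its dual junction splits into sub-webs \cite{ahk,chy}, or equivalently when it is a Minkowski sum of lattice polygons or segments \cite{altmann}. Three kinds of cell occur.

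\begin{itemize}
\item Triangles $Lv_iv_j$ and $Rv_iv_j$. These describe pure super-Yang--Mills at finite coupling and have no Higgs branch. They are the only cells when $\ell>0$.

\item Quadrilaterals $Lv_iRv_j$ with $i<n/2<j$. This is the fixed point for $SU(j-i)$ at level $i+j-n$. Its four edges are primitive, so it splits only if it is a parallelogram, which means $j=n-i$.

\item Triangles $LRv_j$. For odd $n$ all edges are primitive and there is no Higgs branch. For even $n$ the edge $LR$ has length two. Vector multiplets then act on the Higgs branch only through the associated $SU(2)$ flavour symmetry, whose mass parameter is $\ell$.
\end{itemize}

In particular the UV fixed point has no Higgs branch, because $k\neq0$. Higgs branches do appear elsewhere on the Coulomb branch when $h<0$. The list shows that the abelian vector multiplets couple to them only through the combinations
\begin{equation}
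s_i=h+t_i+t_{n-i},\qquad 0\le i\le p .
\label{si}
\end{equation}
Here $s_i$ is the mass parameter of the cell $Lv_iRv_{n-i}$, and $s_p=\ell$. From $s_{i+1}-s_i=\phi_{i+1}-\phi_{n-i}$ we learn that
\begin{equation}
s_0\le s_1\le\dots\le s_p=\ell .
\label{order}
\end{equation}

The largest parallelogram is the $SU(n)_0$ fixed point, which for $n=1$ is a free hypermultiplet. Its Higgs branch is $\CC^2/\Z_n$ \cite{cfhm}. In flat coordinates $(q,\tilde q)$, the operator $q^n$ has instanton number one and is the highest weight of an $SU(2)_R$ representation of spin $n/2$. The third component of the moment map is $(|q|^2-|\tilde q|^2)/n$.

\section{Breaking Supersymmetry}

Following \cite{bhktv}, we give an expectation value $\vec D=(0,0,d)$ to the auxiliary field in the background multiplet. This adds the dimension three moment map of $U(1)_I$ to the Lagrangian and breaks $SU(2)_R\to U(1)_R$. By an $SU(2)_R$ rotation we can take $d>0$. The theory then depends on the single parameter $h/\sqrt d$.

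At scales well above $\sqrt d$, the deformation cannot compete with the energy cost of leaving the supersymmetric moduli space. It induces a potential on that space, and because $d$ sits in a vector multiplet, supersymmetry fixes the leading term. Write $\Phi^I=(h,\phi)$ and denote derivatives of the prepotential by subscripts. The effective Lagrangian contains
\begin{equation*}
{\cal L}=\frac{\F_{IJ}}{4\pi^2}\left(-\frac14F^I_{\mu\nu}F^{J\mu\nu}-\frac12\partial\Phi^I\!\cdot\partial\Phi^J+\frac12\vec D^I\!\cdot\vec D^J\right)+\vec D^I\!\cdot\vec\mu_I-V_{\rm mass}.
\end{equation*}
Here $\vec\mu_I$ are the moment maps of any light Higgs branch fields, and $V_{\rm mass}\geq0$ is their supersymmetric mass term. With this normalisation, the scalars in a hypermultiplet of mass $M$ and unit charge have masses squared $M^2\mp D$. The kinetic matrix of the dynamical multiplets is positive, so eliminating their auxiliary fields is a maximisation:
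\begin{equation}
V=\max_{\vec D}\left[-\frac{1}{8\pi^2}\F_{IJ}(\Phi)\,\vec D^I\!\cdot\vec D^J-\vec D^I\!\cdot\vec\mu_I\right]+V_{\rm mass},\qquad \vec D^h=(0,0,d).
\label{V}
\end{equation}
Any trial value of the dynamical D-terms therefore gives a lower bound on $V$. All our trial values will point in the third direction, and we drop the arrows.

The corrections to \eqref{V} are suppressed by powers of $d$ divided by the squared masses of the states that have been integrated out. The expansion fails within a distance of order $\sqrt d$ of a locus where an interacting fixed point sits at the origin of its own moduli space. That sector then sees only the scale $\sqrt d$, and changes the energy density by $O(d^{5/2})$. If it moves further out, along either its Coulomb or its Higgs branch, \eqref{V} applies again. For $h<0$ we will compare energies of order $d^2|h|$, so these errors are negligible when $h^2\gg d$. To the same accuracy, a mass of order $\sqrt d$ counts as zero in deciding which Higgs branch fields are light.

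\subsection{No Runaway}

Start in the region $\ell>0$, where there are no moment maps. Write $\F=\frac12h|\phi|^2+\F_3(\phi)$ and try $D_i=-\lambda d\,\phi_i$. Then
\begin{equation*}
\F_{IJ}D^ID^J=d^2\left[\lambda^2\left(h|\phi|^2+6\F_3\right)-2\lambda|\phi|^2\right].
\end{equation*}
The coefficient of $\lambda^2$ is the norm of $\phi$ in the kinetic matrix, and is positive. Optimising over $\lambda$ gives
\begin{equation}
V\ \geq\ \frac{d^2}{8\pi^2}\,\frac{|\phi|^4}{h|\phi|^2+6\F_3}\ \geq\ \frac{d^2}{8\pi^2}\,\frac{|\phi|^2}{|h|+C|\phi|},
\label{bound1}
\end{equation}
where $C$ is the maximum of $6|\F_3|$ on the unit sphere.

This bound covers every direction to infinity. Indeed $t_p\geq0$, while $t_{n-p}$ is strictly positive on the closed Weyl chamber away from the origin, since $1\le n-p\le N-1$. So by \eqref{ell}, $\ell$ grows linearly with $|\phi|$. Once $|\phi|\gg|h|,\sqrt d$, all instantons are heavy and the only light fields are weakly coupled vector multiplets. The bound \eqref{bound1} is then reliable, and the potential rises at least linearly. There is no runaway for any $h$, including $h=0$.

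For $h\gg\sqrt d$ we have $\ell\geq h$ everywhere, and \eqref{bound1} shows that the unique minimum is $V=0$ at $\phi=0$. The adjoint scalar and the gaugino get masses of order $d/h$, as in \cite{bhktv,ahm}. This is the first line of \eqref{main}.

\subsection{Beyond Infinite Coupling}

Now take $h\ll-\sqrt d$. We will show that the ground state lies on the Higgs branch rooted at $\Phi_\star=(h,\phi_\star)$, where
\begin{equation}
\phi_\star=|h|\Big(\underbrace{\tfrac1n,\dots,\tfrac1n}_{n},\ \underbrace{-\tfrac1k,\dots,-\tfrac1k}_{k}\Big).
\label{star}
\end{equation}
All the $s_i$ vanish at this point.

Call the first $n$ eigenvalues $x_i$ and the last $k$ eigenvalues $z_j$, and set
\begin{equation*}
t=\sum_ix_i=-\sum_jz_j,\qquad \sigma=h+t=s_0 .
\end{equation*}
Expanding the terms $(x_i-z_j)^3$ in \eqref{prepot} gives
\begin{equation}
\F=\frac\sigma2\Big(\sum_i x_i^2+\sum_j z_j^2\Big)-\frac N6\sum_j z_j^3+\frac16\sum_{i<i'}(x_i-x_{i'})^3+\frac16\sum_{j<j'}(z_j-z_{j'})^3 .
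\label{split}
\end{equation}
The last two sums are stationary at $\Phi_\star$. Using $\sum_j\delta z_j=\delta h-\delta\sigma$, the first variation there is
\begin{equation}
\delta\F\big|_{\Phi_\star}=\frac{Nh^2}{2k^2}\left(\frac Nn\,\delta\sigma-\delta h\right).
\label{grad}
\end{equation}

We already know that $V\geq0$ for $\ell>0$. For $\ell\le0$ we use the trial value
\begin{equation*}
D_\star^I=\frac dh\,\Phi_\star^I ,
\end{equation*}
which has the required background component $d$. Because $s_i(D_\star)=0$ for all $i$, it does not couple to any of the moment maps in Section \ref{susysec}. For the same reason the flop term $\ell^3/6$ does not contribute to $\F_{IJ}D_\star^ID_\star^J$. Since $\F$ is a homogeneous cubic,
\begin{equation*}
\F_{IJ}(\Phi)\,\Phi_\star^I\Phi_\star^J=\F_{IJK}\Phi^K\Phi_\star^I\Phi_\star^J=2\,\Phi^K\F_K(\Phi_\star).
\end{equation*}
Inserting \eqref{grad}, we find that on every branch with $\ell\le0$, whether Coulomb or mixed,
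\begin{equation}
V\ \geq\ V_\star-\frac{N^2d^2}{8\pi^2nk^2}\,\sigma,\qquad V_\star=-\frac{Nd^2|h|}{8\pi^2k^2}.
\label{bound2}
\end{equation}
By \eqref{order}, $\sigma\le\ell\le0$ in this region. As $V_\star$ is negative, $V\geq V_\star$ on the whole moduli space.

Equality requires $\sigma=0$. Then \eqref{order} forces all the $s_i$ to vanish, and hence all the $x_i$ to be equal. On this locus write $z_j=h/k+w_j$ with $\sum w_j=0$. The prepotential \eqref{split} becomes
\begin{equation}
\F=-\frac{Nh^3}{6k^2}+\frac{\hat h}{2}\sum_jw_j^2-\frac N6\sum_jw_j^3+\frac16\sum_{j<j'}(w_j-w_{j'})^3,\qquad \hat h=-\frac Nk\,h .
\label{dual}
\end{equation}
Apart from the first term, this is \eqref{prepot} with $N$ and $k$ exchanged. The inverse coupling $\hat h$ is positive, and its D-term is $\hat d=-Nd/k$. We may now add $-\lambda\hat d\,w$ to the trial value $D_\star$ without changing any $s_i(D)$. The argument that led to \eqref{bound1} gives $V>V_\star$ unless $w=0$. So the bound can be attained only at $\Phi_\star$.

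It remains to show that it is attained. The light degrees of freedom at $\Phi_\star$ are an $SU(k)$ vector multiplet, the $SU(n)_0$ fixed point, and the abelian multiplet $\sigma$, which gauges the instanton symmetry of that fixed point. With the traceless parts of $x$ and $z$ set to zero,
\begin{equation*}
\F=\frac{N}{2nk}\,\sigma(\sigma-h)^2+\frac{N}{6k^2}(\sigma-h)^3 .
\end{equation*}
At $\sigma=0$ this gives
\begin{equation*}
\F_{\sigma\sigma}=\frac{N(N+k)|h|}{nk^2},\qquad \F_{\sigma h}=-\frac{N^2|h|}{nk^2},\qquad \F_{hh}=\frac{N|h|}{k^2}.
\end{equation*}
The mixed derivative turns $d$ into a Fayet--Iliopoulos parameter. Performing the maximisation in \eqref{V}, we get
\begin{equation}
V=V_\star+\frac{2\pi^2}{\F_{\sigma\sigma}}\,\big|\vec\mu-(0,0,\xi)\big|^2,\qquad \xi=\frac{N^2\,|h|\,d}{4\pi^2nk^2}.
\label{FI}
\end{equation}
The minimum is $V_\star$, at $\tilde q=0$ and $|q|^2=n\xi$. This is a single gauge orbit, so the ground state is unique.\footnote{The potential also has a term linear in $\sigma$, of order $d^2\sigma$. It is balanced by $V_{\rm mass}=\sigma^2|q|^2/n^2$ at $\sigma\sim d/|h|$, which changes the energy only by $O(d^3/|h|)$.}

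\subsection*{The Spectrum}

The instanton operator $q^n$ has condensed. The scales in this vacuum are well separated:
\begin{equation*}
|h|\ \gg\ \xi^{1/3}\ \gg\ \sqrt d\ \gg\ d/|h| .
\end{equation*}
Below $\xi^{1/3}$ the $SU(n)_0$ theory reduces to the free hypermultiplet $(q,\tilde q)$. This happens far above the scale of supersymmetry breaking, which justifies \eqref{FI}. The hypermultiplet is then eaten by the $\sigma$ multiplet. The resulting massive multiplet has
\begin{equation}
M_V^2=\frac{8\pi^2}{\F_{\sigma\sigma}}\,\frac{|q|^2}{n^2}=\frac{2N}{N^2-k^2}\,d .
\label{gap}
\end{equation}
No discrete gauge group is left behind: the $SU(n)_0$ theory confines on the deformed geometry that describes its Higgs branch \cite{acharya}, and $q^n$ has unit charge under the $U(1)$. Finally, the scalar and the gaugino of $SU(k)$ get masses of order $|\hat d|/\hat h=d/|h|$. What remains is pure $SU(k)$ Yang--Mills at level $N$, the second line of \eqref{main}. For $k=1$ nothing remains, and \eqref{gap} gives the mass gap.

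Any $U(1)_I\times U(1)_R$ rotation of the condensate can be undone by a gauge transformation. Both global symmetries are therefore unbroken.

The $\tilde E_1$ theory, with $N=2$ and $k=1$, is simple enough to check directly. With $\phi_1=-\phi_2=\phi$, the potential \eqref{V} on the Coulomb branch at $h<0$ is
\begin{equation*}
V=\frac{d^2|h|}{12\pi^2}\quad\text{for}\quad \frac{|h|}{3}\le\phi<|h|,\qquad\qquad V=\frac{d^2}{4\pi^2}\,\frac{\phi^2}{h+4\phi}\quad\text{for}\quad\phi>|h| .
\end{equation*}
The $E_0$ fixed point sits at $\phi=|h|/3$. At the flop $\phi=|h|$ the instanton hypermultiplet is tachyonic, and its condensation lowers the energy to $-d^2|h|/4\pi^2$. The gap is $\sqrt{4d/3}$.

\subsection{Topological Phases}

We now compare the Chern--Simons terms in the two phases. We write each action as $2\pi\int I$ over a bounding six-manifold. Let $a=F_I/2\pi$ and $r=F_R/2\pi$ be the background field strengths, normalised so that an instanton has unit $U(1)_I$ charge and a gaugino has unit R-charge. For dynamical multiplets we use the same letter for the scalar and for $F/2\pi$. Define
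\begin{equation*}
\cP(y)=\frac{y^3}{6}-\frac{y\,p_1}{24},
\end{equation*}
with $p_1$ the Pontryagin class of spacetime. This is the index density of a fermion coupled to $y$.

A hypermultiplet fermion of mass $M$ contributes $-\frac12\sign(M)\,\cP(y)$ to $I$ \cite{witten,bgh}. A gaugino of adjoint weight $\alpha$ contributes
\begin{equation}
+\tfrac12\,\sign\big(\alpha(\phi)+m_\lambda\big)\,\cP(\alpha+r).
\label{gaugino}
\end{equation}
The soft mass $m_\lambda$ has the sign of the D-term of the inverse gauge coupling, as we check in Appendix \ref{signsec}. Massless fermions are regulated symmetrically and add nothing to $I$. Scalars and Higgsed vector bosons add nothing either.

We take the tree-level term to be $\frac12a\sum\phi_i^2-\frac k6\sum\phi_i^3$. A different choice of background counterterms would shift both phases equally. For $h\gg\sqrt d$ we add \eqref{gaugino} with a positive sign for all $N^2-1$ weights. Using $\sum_\alpha\alpha^2=2N\sum_i\phi_i^2$, we find
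\begin{equation}
I_+=\frac B2\sum_{i=1}^N\phi_i^2-k\sum_{i=1}^N\cP(\phi_i)+\frac{N^2-1}{2}\,\cP(r),\qquad B=a+Nr .
\label{Iplus}
\end{equation}

For $h\ll-\sqrt d$ we approach $\Phi_\star$ through the supersymmetric vacua with all $x_i$ equal, all $z_j$ equal and $\sigma>0$. These have $\ell=\sigma>0$, and are connected to weak coupling without any further state becoming massless. We can therefore compute the quantised levels at one loop. Integrating out the gauginos with weights $\pm(x_i-z_j)$ gives
\begin{equation}
I=\frac\sigma2\Big(\sum_ix_i^2+\sum_jz_j^2\Big)-\frac N6\sum_jz_j^3+Nt\left(\frac{r^2}{2}-\frac{p_1}{24}\right),\qquad\sigma=a+t .
\label{Imid}
\end{equation}
We follow this through the three remaining thresholds.

First, the traceless part of $x$ belongs to the $SU(n)_0$ theory. We replace $\sum x_i^2$ by $t^2/n$ and add the Chern--Simons term $J_n$ that this theory generates on its Higgs branch. The condensate $q^n$ has R-charge $n$, so it sets
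\begin{equation*}
\sigma=-nr,\qquad t=-a-nr .
\end{equation*}
The local operators of the $SU(n)_0$ theory couple only to $\sigma$, $r$ and the metric. Hence $J_n$ is independent of $a$. In Appendix \ref{higgssec} we show that $J_n=\frac12(n^2-2)\cP(r)$.

Second, the gaugino of $\sigma$ pairs with the fermion in $(q,\tilde q)$. The two mass eigenvalues have opposite signs and their contributions cancel.

Third, the $SU(k)$ gauginos have negative soft mass, because $\hat d<0$. They contribute
\begin{equation*}
-\frac{k^2-1}{2}\,\cP(r)-\frac{kr}{2}\Big(\sum_jz_j^2-\frac{t^2}{k}\Big).
\end{equation*}

In the sum, the terms in $rt^2$ cancel. The terms involving $z$ are
\begin{equation*}
-\frac N6\sum_j z_j^3-\frac{Nr}{2}\sum_j z_j^2-N\left(\frac{r^2}{2}-\frac{p_1}{24}\right)\sum_j z_j=-N\sum_j\cP(z_j+r)+Nk\,\cP(r).
\end{equation*}
The total coefficient of $\cP(r)$ is $Nk-\frac12(k^2-1)+\frac12(n^2-2)=\frac12(N^2-1)$. Setting $u_j=z_j+r$, we arrive at
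\begin{equation}
I_-=-N\sum_{j=1}^k\cP(u_j)+\frac{N^2-1}{2}\,\cP(r),\qquad \sum_ju_j=B .
\label{Iminus}
\end{equation}
The $u_j$ are the Chern roots of a $U(k)$ bundle whose determinant is fixed by the background fields.

The difference between the two phases takes a simple form,
\begin{equation}
I_+-I_-=\sum_{i=1}^N\sum_{j=1}^k\cP(u_j-\phi_i).
\label{jump}
\end{equation}
An interface between them thus carries the anomaly of one 4d Weyl fermion in the bifundamental of $SU(N)\times U(k)$. Bifundamental matter also appears on the supersymmetric duality walls of Gaiotto and Kim \cite{gk}.

This gives a check on \eqref{main}. Both $SU(N)_k$ and $SU(k)_N$ have a $\Z_{\gcd(N,k)}$ one-form symmetry \cite{msw,adgh}, and its anomalies, including the mixed anomaly with $U(1)_I$ \cite{bt}, must agree. A background for this symmetry shifts $\phi_i$ and $u_j$ by the same fractional class. The shift drops out of \eqref{jump}, which remains the index density of an honest bundle, as anomaly matching requires.

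One term will matter below. As in \cite{bhktv}, define the mixed gravitational level $\kappa_I$ as the coefficient of $-a\,p_1/24$. Then
\begin{equation}
\kappa_I=0\quad\text{for}\quad h\gg\sqrt d,\qquad\qquad \kappa_I=-N\quad\text{for}\quad h\ll-\sqrt d .
\label{kappa}
\end{equation}
This follows from \eqref{Imid} at $r=0$, and relies on neither appendix.

\subsection*{Evidence for an Interacting Fixed Point}

The two phases have $N^2-1$ and $k^2-1$ free massless vector bosons. There is therefore at least one phase transition, at $|h|\lesssim\sqrt d$, and by \eqref{bound1} it takes place at finite field values. Suppose that there is just one, and that it is continuous. Could it be free?

By a free critical point we mean one whose massless fields are scalars, spin-$\frac12$ fermions and the gauge fields of a compact group $G$, with the global symmetries acting linearly. We allow any $G$ and any representations, so the fields may be emergent. In five dimensions the gauge, Yukawa and quartic couplings are all irrelevant. The relevant operators are fermion masses and scalar polynomials of degree at most three. We have only one parameter to tune, so barring an accident exactly one relevant operator can be invariant under all the symmetries. We now show that this is impossible.

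If there are no scalars, $G$ is unbroken and infra-red free on both sides. The number of massless vector bosons cannot change, so scalars must be present.

The sum of the squares of all scalars is always invariant, and so must be the one relevant operator.\footnote{A completely neutral scalar $\chi$ would give three operators $\chi,\chi^2,\chi^3$, of which only one can be removed by a shift.} In particular, there is no invariant fermion mass. On the side where the scalar mass squared is positive, no symmetry is broken, and all the gauge fields and fermions of the critical point stay massless. Neither of our phases has massless fermions, so the critical point has no fermions at all. This side has the larger number of massless vector bosons, so it is the $SU(N)$ phase, with action \eqref{Iplus}.

On the other side, the scalars condense and only bosons acquire a mass. The new Chern--Simons action is then just \eqref{Iplus}, with the $\phi_i$ replaced by linear combinations of $a$, $r$ and the unbroken gauge fields. But $\sum\phi_i=0$, so $p_1$ appears in \eqref{Iplus} only multiplied by $r$. No such substitution can generate the term $a\,p_1$, in contradiction with \eqref{kappa}.

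So, although a charged field condenses, this is not an ordinary Higgs transition. Three possibilities remain: the transition is first order, there is an intermediate phase, or there is an interacting fixed point.

Topology alone cannot exclude an intermediate phase. For $N=2$, two free transitions in succession would do. By \eqref{jump}, reversing the mass of a Dirac doublet coupled to $B$ turns $I_+$ into $I_-$, after which a scalar doublet can Higgs the gauge group. Nor have we excluded a first order transition, or a fixed point with emergent supersymmetry.

If the fixed point does exist, \eqref{jump} says something about it. The jump depends on the two background fields only through $B$, the combination that couples to the instanton current of pure Yang--Mills. It does not require any other symmetry to act on the critical modes. This is what one would expect of a UV completion of non-supersymmetric $SU(N)_k$ Yang--Mills. The simplest candidate is $SU(2)$ at $\theta=\pi$, with a gapped phase on the far side.

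\appendix

\section{Appendix: The Sign of the Gaugino Mass}\label{signsec}

The soft gaugino mass comes from the coupling $\F_{IJK}\vec D^K\cdot\bar\lambda^I\vec\tau\lambda^J$, with $\vec\tau$ the Pauli matrices. We need the relation between its sign and the R-charge of a condensing scalar. This is a property of the supersymmetric Lagrangian, so we may fix it in any example.

Take a $U(1)$ multiplet and a hypermultiplet of mass $M>0$, with $0<D\ll M^2$. In our convention the scalars $q$ and $\tilde q$ both have R-charge $+1$. Their gauge charges are $\pm1$ and their masses squared are $M^2\mp D$. The hypermultiplet contributes $-M^3/12$ to $\F$, so $\F'''D=-D/2$ is negative.

The corresponding gaugino mass is given by a one-loop diagram, proportional to
\begin{equation*}
\int\! d^5P\ \frac{M}{P^2+M^2}\left[\frac{1}{P^2+M^2-D}-\frac{1}{P^2+M^2+D}\right].
\end{equation*}
The two scalars enter with opposite signs because the mass must vanish when $SU(2)_R$ is unbroken. The integral converges and is positive. It therefore has the same sign as the see-saw mass induced by a small expectation value of $q$, for which the bracket is replaced by a positive multiple of $\delta^5(P)$.

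With that expectation value, the hypermultiplet fermion couples to $-r$ and contributes $-\frac12\cP(-r)=\frac12\cP(r)$. The see-saw mass matrix has negative determinant, so the gaugino contributes $-\frac12\cP(r)$. In general, then, a neutral gaugino contributes $\frac12\sign(\F'''D)\,\cP(r)$. For the Yang--Mills term $\frac12h|\phi|^2$ we have $\F'''D=d$, which is the rule stated below \eqref{gaugino}.

\section{Chern--Simons Terms on the Higgs Branch}\label{higgssec}

Here we compute $J_n$, the Chern--Simons term of the $SU(n)_0$ fixed point at $q\neq0$, $\tilde q=0$. The background for its instanton symmetry is $\sigma=-nr$. The counterterms are those implied by \eqref{Imid}: on deforming to super-Yang--Mills, the only tree-level term is $\frac12\sigma\sum\phi_i^2$.

For $n=1$ this says that the free hypermultiplet has $I=0$ at positive mass. At zero mass it has $I=\frac12\cP(\sigma)$, so $J_1=-\frac12\cP(r)$.

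For $n\geq2$ we use induction. Add a fundamental hypermultiplet with masses $\phi_i+M$, and choose the Chern--Simons terms so that we recover $SU(n)_0$ when all these masses are positive. Up to charge conjugation, the toric diagram is a pentagon with edge vectors
\begin{equation*}
(1,0),\quad (1,n-1),\quad (0,1),\quad (-1,0),\quad (-1,-n).
\end{equation*}
This is the Minkowski sum of a segment and a minimal triangle. On the corresponding Higgs branch, the web separates into a straight five-brane and a trivalent junction. At vanishing inverse coupling, $M$ slides one past the other. Nothing becomes massless as it does so, and the Chern--Simons terms on this branch are the same for both signs of $M$.

For $M>0$ the straight brane crosses one leg of the junction, with intersection number $n$. The branch is that of $SU(n)_0$ and its Chern--Simons term is $J_n$.

For $M<0$ it crosses two legs, with intersection numbers $n-1$ and $1$. The root of the branch is at $\phi_1=-M$ and $\phi_2=\dots=\phi_n$. There the first component of the hypermultiplet is massless, the other $n-1$ components have negative mass, and there is an $SU(n-1)_0$ fixed point. Its instanton symmetry couples to $\sigma+\phi_1+M$. Writing $\alpha=n\phi_1/(n-1)$ for the abelian charge of the W-bosons, the terms outside this fixed point are
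\begin{equation*}
\frac{n-1}{2n}\,\sigma\alpha^2+\frac{n-1}{2}\big[\cP(\alpha+r)+\cP(\alpha-r)\big]+(n-1)\,\cP(\phi_1+M-\alpha)+\frac12\,\cP(\phi_1+M).
\end{equation*}
They come, in order, from the tree-level term, the massive gauginos, the components whose mass has changed sign, and the massless component.

The gauge invariant condensate is the product of the $SU(n-1)$ instanton operator and the hypermultiplet scalar of opposite gauge charge. These set $\sigma+\phi_1+M=-(n-1)r$ and $\phi_1+M=r$, which reproduces $\sigma=-nr$. The fermions that become massive cancel in pairs, as before. Substituting, the expression above becomes
\begin{equation*}
(n-1)\left[-\frac{r\alpha^2}{2}+\cP(\alpha)+\frac{\alpha r^2}{2}+\cP(r-\alpha)\right]+\frac12\cP(r)=\left(n-\frac12\right)\cP(r).
\end{equation*}
All dependence on the flavour background has cancelled, as it must to agree with $M>0$. Thus $J_n=J_{n-1}+(n-\frac12)\cP(r)$, and
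\begin{equation}
J_n=\frac{n^2-2}{2}\,\cP(r).
\end{equation}

For $n=2$ there is an independent check, using the duality argument of \cite{bhktv}. On the Coulomb branch of the $E_1$ theory, $I=\sigma\phi^2+\frac43\phi^3+\phi\,(r^2-p_1/12)$. This becomes invariant under the Weyl reflection $\phi\to\phi+\sigma/2$, $\sigma\to-\sigma$ of the enhanced $SU(2)_I$ once we subtract
\begin{equation*}
\frac{\sigma^3}{24}-\frac\sigma4\left(r^2-\frac{p_1}{12}\right).
\end{equation*}
After the subtraction there is no Chern--Simons term on the Higgs branch, because the unbroken $U(1)$ lies inside an unbroken $SU(2)$. So $J_2$ is the subtracted term evaluated at $\sigma=-2r$, which is indeed $\cP(r)$.

\begin{thebibliography}{99}

\bibitem{peskin} M.~E.~Peskin, ``Critical point behavior of the Wilson loop,'' Phys.\ Lett.\ B {\bf 94} (1980) 161.

\bibitem{dds} F.~De Cesare, L.~Di Pietro and M.~Serone, ``Five-dimensional CFTs from the $\epsilon$-expansion,'' arXiv:2107.00342.

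\bibitem{lattice} A.~Florio, J.~M.~V.~P.~Lopes, J.~Matos and J.~Penedones, ``Searching for continuous phase transitions in 5D $SU(2)$ lattice gauge theory,'' arXiv:2103.15242.

\bibitem{bhktv} P.~Benetti Genolini, M.~Honda, H.-C.~Kim, D.~Tong and C.~Vafa, ``Evidence for a non-supersymmetric 5d CFT from deformations of 5d $SU(2)$ SYM,'' JHEP {\bf 05} (2020) 058, arXiv:2001.00023.

\bibitem{seiberg} N.~Seiberg, ``Five dimensional SUSY field theories, non-trivial fixed points and string dynamics,'' hep-th/9608111.

\bibitem{bm} M.~Bertolini and F.~Mignosa, ``Supersymmetry breaking deformations and phase transitions in five dimensions,'' JHEP {\bf 10} (2021) 244, arXiv:2109.02662.

\bibitem{bmv} M.~Bertolini, F.~Mignosa and J.~van Muiden, ``On non-supersymmetric fixed points in five dimensions,'' JHEP {\bf 10} (2022) 064, arXiv:2207.11162.

\bibitem{ahm} M.~Akhond, M.~Honda and F.~Mignosa, ``5d SCFTs and their non-supersymmetric cousins,'' arXiv:2307.13724.

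\bibitem{ms} D.~R.~Morrison and N.~Seiberg, ``Extremal transitions and five-dimensional supersymmetric field theories,'' hep-th/9609070.

\bibitem{mn} J.~A.~Minahan and A.~Nedelin, ``Five-dimensional gauge theories on spheres with negative couplings,'' arXiv:2007.13760.

\bibitem{brg} O.~Bergman and D.~Rodr\'iguez-G\'omez, ``The Cat's Cradle: deforming the higher rank $E_1$ and $\tilde E_1$ theories,'' arXiv:2011.05125.

\bibitem{adkm} L.~\'Alvarez-Gaum\'e, J.~Distler, C.~Kounnas and M.~Mari\~no, ``Softly broken $N=2$ QCD,'' hep-th/9604004.

\bibitem{ims} K.~Intriligator, D.~R.~Morrison and N.~Seiberg, ``Five-dimensional supersymmetric gauge theories and degenerations of Calabi--Yau spaces,'' hep-th/9702198.

\bibitem{ahk} O.~Aharony, A.~Hanany and B.~Kol, ``Webs of $(p,q)$ 5-branes, five dimensional field theories and grid diagrams,'' hep-th/9710116.

\bibitem{chy} S.~Cabrera, A.~Hanany and F.~Yagi, ``Tropical geometry and five dimensional Higgs branches at infinite coupling,'' arXiv:1810.01379.

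\bibitem{altmann} K.~Altmann, ``The versal deformation of an isolated toric Gorenstein singularity,'' Invent.\ Math.\ {\bf 128} (1997) 443.

\bibitem{cfhm} S.~Cremonesi, G.~Ferlito, A.~Hanany and N.~Mekareeya, ``Instanton operators and the Higgs branch at infinite coupling,'' arXiv:1505.06302.

\bibitem{acharya} B.~S.~Acharya, ``Confinement in five dimensions,'' arXiv:2407.03171.

\bibitem{witten} E.~Witten, ``Phase transitions in M-theory and F-theory,'' hep-th/9603150.

\bibitem{bgh} F.~Bonetti, T.~W.~Grimm and S.~Hohenegger, ``One-loop Chern--Simons terms in five dimensions,'' arXiv:1302.2918.

\bibitem{gk} D.~Gaiotto and H.-C.~Kim, ``Duality walls and defects in 5d ${\cal N}=1$ theories,'' arXiv:1506.03871.

\bibitem{msw} D.~R.~Morrison, S.~Sch\"afer-Nameki and B.~Willett, ``Higher-form symmetries in 5d,'' arXiv:2005.12296.

\bibitem{adgh} F.~Albertini, M.~Del Zotto, I.~Garc\'ia Etxebarria and S.~S.~Hosseini, ``Higher form symmetries and M-theory,'' arXiv:2005.12831.

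\bibitem{bt} P.~Benetti Genolini and L.~Tizzano, ``Instantons, symmetries and anomalies in five dimensions,'' arXiv:2009.07873.

\end{thebibliography}

\end{document}
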